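\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\title{Short non-solutions to equations with constants\\
in linear groups, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Bradford, Schneider and Thom: in suitable Zariski-dense subgroups of $\PGL_d(\mathbb{C})$, every nontrivial equation with constants of length $n$ has a non-solution of length $O(\log n)$. The proof applies the pigeonhole principle to the translates of a subvariety, whose number is bounded by B\'ezout's theorem. It uses no finite quotients, expansion or random walks. It gives the same bound for every finitely generated linear group without mixed identities, over any field. Over $\mathbb{C}$, this recovers a theorem of Avni and Gelander.
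\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group. A \emph{word with constants} is an element $w$ of the free product $\Gamma \ast \langle x \rangle$, where $\langle x \rangle$ is infinite cyclic. It has a normal form:
\begin{equation} \label{NormalForm}
w = c_0 x^{a_1} c_1 \cdots x^{a_k} c_k,
\end{equation}
with $c_i \in \Gamma$, all $a_i \neq 0$, and $c_i \neq e$ for $0<i<k$. Substituting $g \in \Gamma$ for $x$ gives an element $w(g) \in \Gamma$, and $g$ is a \emph{non-solution} if $w(g) \neq e$. A nontrivial word with no non-solution is a \emph{mixed identity}, and a group with no mixed identity is called \emph{MIF}.

Now let $S$ be a finite generating set of $\Gamma$. Bradford's \emph{MIF growth function} records how far one must search for a non-solution:
\begin{equation*}
\mathcal{M}_{\Gamma}^S(n) =
\max_{\substack{w \neq e \\ \lvert w \rvert_{S \cup \lbrace x \rbrace} \leq n}}
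\min \lbrace \lvert g \rvert_S : g \in \Gamma,\ w(g) \neq e \rbrace,
\end{equation*}
where $\lvert \cdot \rvert$ denotes word-length. One always has $\mathcal{M}_{\Gamma}^S(n) \gg \log n$ (\cite{Brad} Theorem 1.9), and $\Gamma$ is \emph{sharply MIF} if the matching bound $\mathcal{M}_{\Gamma}^S(n) \ll \log n$ holds. The purpose of this note is to give a simple proof of the following.

\begin{thm} \label{DenseThm}
For $d \geq 2$, every finitely generated Zariski-dense subgroup $\Gamma$ of $\PGL_d(\mathbb{C})$ is sharply MIF.
\end{thm}

This is the main theorem of Bradford, Schneider and Thom (\cite{BST} Theorem 1.6), with two hypotheses removed. They assume that $\Gamma \leq \PSL_d(K)$ for a number field $K$ and, when $d \geq 3$, that the traces of $\Ad(\Gamma)$ generate $K$. That these groups are MIF is classical \cite{GoMi, Toma}, and we include the short proof. The quantitative part of our argument needs only linearity.

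\begin{thm} \label{LinearThm}
Let $\Gamma$ be a finitely generated linear group over any field. If $\Gamma$ is MIF, then it is sharply MIF.
\end{thm}

We know of three earlier approaches to such bounds for linear groups. The proof in \cite{BST} passes to a finite quotient $\PSL_d(p)$. It uses height estimates, Chebotarev's theorem, strong approximation, and the product theorem of Helfgott, Breuillard--Green--Tao and Pyber--Szab\'o. Avni and Gelander proved Theorem \ref{LinearThm} over $\mathbb{C}$ (\cite{AvGe} Theorem 1.1), by way of a probabilistic form of super approximation.

The third approach is the closest to ours. Becker and Breuillard show that a Zariski-dense subgroup of a connected semisimple group, in any characteristic, escapes from a proper subvariety of degree $D$ in $O(\log(1+D))$ steps (\cite{BeBr} Corollary 1.5). Combined with \cite{Toma}, this implies Theorem \ref{DenseThm}. They deduce it from a spectral gap for the representations $\ell^2(\Gamma/H)$, uniform over non-dense subgroups $H$, which rests on the Height Gap theorem. As they explain, for a fixed $\Gamma$ such a gap can also be obtained from Furstenberg's lemma or from random matrix products. Both \cite{AvGe} and \cite{BeBr} also give estimates for random walks, which we do not attempt to recover.

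No spectral gap is needed in our proof. To see the idea, suppose first that the equation $w=e$ has only finitely many solutions in the ambient algebraic group. By B\'ezout's theorem there are $n^{O(1)}$ of them. Since $\Gamma$ contains a free group $F$ of rank two, a ball of radius $O(\log n)$ has more elements than this, and we are done. In general we count translates of a subvariety in place of points. If $w$ vanishes on a large ball, we find a variety $Y$ of solutions, passing through $e$, which has only $n^{O(1)}$ translates under a proportionally smaller ball. By the pigeonhole principle, a nontrivial element of $F$ then stabilizes several prescribed translates of $Y$ at once. A bounded number of translates is enough to force a power $\gamma$ of this element to stabilize \emph{all} the $\Gamma$-translates. Then $Y$ contains every conjugate of $\gamma$, and $w(x \gamma x^{-1})$ is a mixed identity.

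The ingredients are old. The construction of $Y$ follows the zero estimates of transcendence theory, due to Masser--W\"ustholz \cite{MaWu} and Philippon \cite{Phil}; see \cite{Huic} for noncommutative groups. Intersecting translates to lower dimension is also the method of the escape lemma of Eskin, Mozes and Oh \cite{EMO}. What we add is the pigeonhole argument on a bounded tuple of translates, which takes the place of expansion. Apart from B\'ezout's theorem and first properties of algebraic groups, we quote only the Tits alternative, to obtain $F$. It is used in \cite{BST} too, and for the groups considered there it can be avoided (Remark \ref{NoTitsRmrk}).

\section{Linear groups over arbitrary fields}

Let $\mathbb{K}$ be an algebraically closed field, let $d \geq 2$, and put $m = d^2$. We regard $G = \SL_d(\mathbb{K})$ as a subset of $\mathbb{K}^m$ with the Zariski topology, so that $\dim G = m-1$. Say that $X \subseteq \mathbb{K}^m$ is \emph{cut out in degree $D$} if it is the common zero set of a family of polynomials of degree at most $D$, where $D \geq 1$. This property is preserved by intersections. It is also preserved by left translation by elements of $G$, since these act linearly on $\mathbb{K}^m$. We recall that the identity component $H^{\circ}$ of a closed subgroup $H \leq G$ has finite index in $H$, and that the stabilizer of a closed subset of $G$ under left translation is closed (\cite{Hump} Sections 7.3 and 8.2).

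Let $\Gamma \leq G$ be generated by a finite symmetric set $S$, and write:
\begin{equation*}
B(r) = \lbrace g \in \Gamma : \lvert g \rvert_S \leq r \rbrace.
\end{equation*}
Theorem \ref{LinearThm} will follow quickly from the next statement.

\begin{thm} \label{EscapeThm}
Suppose that $a,b \in B(L)$ freely generate a free group, where $L \in \mathbb{N}$, and set $C = m^2 2^{m+2} L$. Let $X \subseteq G$ be cut out in degree $D \geq 2$. If $X$ contains $B(C \log_2 D)$, then there is $\gamma \in \Gamma$ of infinite order such that $g \gamma g^{-1} \in X$ for all $g \in \Gamma$.
\end{thm}

We need three lemmas. The first is a standard form of B\'ezout's theorem.

\begin{lem} \label{BezoutLem}
A set $X \subseteq \mathbb{K}^m$ cut out in degree $D$ has at most $D^m$ irreducible components.
\end{lem}

\begin{proof}
Give an irreducible closed set $Z$ the weight $\deg(Z) D^{\dim Z} \geq 1$. If $Z \not\subseteq X$, some defining polynomial $f$ of $X$ does not vanish identically on $Z$. The components of $Z \cap \lbrace f = 0 \rbrace$, if any, have dimension $\dim Z - 1$, and their degrees sum to at most $D \deg Z$ (\cite{Hart} Theorem I.7.7). Replacing $Z$ by them therefore does not increase the total weight, and loses no point of $X$. Start from $\mathbb{K}^m$, of weight $D^m$, and repeat for as long as possible. This expresses $X$ as a union of at most $D^m$ irreducible closed sets.
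\end{proof}

\begin{lem} \label{TranslatesLem}
Let $r \in \mathbb{N}$, and suppose that $X \subseteq G$ is cut out in degree $D$ and contains $B(2mr)$. Then there is a closed set $Y$ with $e \in Y \subseteq X$ and:
\begin{equation*}
\lvert \lbrace gY : g \in B(r) \rbrace \rvert \leq D^m.
\end{equation*}
\end{lem}

\begin{proof}
For $0 \leq j \leq 2m$ let $X_j = \bigcap_{g \in B(jr)} g^{-1} X$. Each $X_j$ is cut out in degree $D$, we have $e \in X_j \subseteq X$, and:
\begin{equation} \label{ShiftEq}
g X_{j+1} \subseteq X_j \quad \text{for all } g \in B(r) \text{ and } j < 2m.
\end{equation}
Let $\delta_j$ be the largest dimension of an irreducible closed subset of $X_j$ containing $e$. Since $m > \delta_0 \geq \delta_2 \geq \cdots \geq \delta_{2m} \geq 0$, there is a $j$ with $\delta_j = \delta_{j+2}$. Choose an irreducible closed set $Y$ of this dimension with $e \in Y \subseteq X_{j+2}$.

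Let $g \in B(r)$. By (\ref{ShiftEq}), $gY$ lies in some irreducible component $Z$ of $X_{j+1}$. By (\ref{ShiftEq}) again, $e \in Y \subseteq g^{-1} Z \subseteq X_j$. Hence $\dim Z \leq \delta_j = \dim Y$, which forces $gY = Z$. So every such $gY$ is a component of $X_{j+1}$, and Lemma \ref{BezoutLem} applies.
\end{proof}

For a subgroup $H \leq G$ and a subset $T \subseteq G$, write $H_T = \bigcap_{t \in T} tHt^{-1}$.

\begin{lem} \label{CoreLem}
For every closed subgroup $H \leq G$ there is a set $T \subseteq B(m)$, with $e \in T$ and $\lvert T \rvert \leq 2^m$, such that $\Gamma$ normalizes $H_T^{\circ}$.
\end{lem}

\begin{proof}
For any $T$ and any $s \in S$ we have $H_{T \cup sT} = H_T \cap s H_T s^{-1}$. If this group has the same dimension as $H_T$, its identity component equals both $H_T^{\circ}$ and $s H_T^{\circ} s^{-1}$. So whenever some $s \in S$ fails to normalize $H_T^{\circ}$, replacing $T$ by $T \cup sT$ lowers $\dim H_T$. Starting from $T = \lbrace e \rbrace$, this can be done fewer than $m$ times.
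\end{proof}

\begin{proof}[Proof of Theorem \ref{EscapeThm}]
Put $\ell = \lfloor m 2^m \log_2 D \rfloor + 1$ and $r = L\ell + m$. Then $r \leq m 2^{m+1} L \log_2 D$, so $X$ contains $B(2mr)$. Take $Y$ as in Lemma \ref{TranslatesLem}, and let $H = \lbrace h \in G : hY = Y \rbrace$. Since $e \in Y$, we have $H \subseteq Y$. Take $T$ as in Lemma \ref{CoreLem}, so that:
\begin{equation*}
H_T^{\circ} \subseteq H \subseteq Y \subseteq X.
\end{equation*}

The positive words $u$ of length $\ell$ in $a$ and $b$ are $2^{\ell}$ distinct elements of $\Gamma$, and each satisfies $uT \subseteq B(r)$. The tuple $(utY)_{t \in T}$ therefore takes at most $D^{m 2^m} < 2^{\ell}$ values. Choose distinct words $u,v$ with the same tuple. Then $v^{-1}u$ stabilizes $tY$ for every $t \in T$; that is, $v^{-1}u \in H_T$. Being a nontrivial element of $\langle a,b \rangle$, it has infinite order. Some positive power $\gamma$ of it lies in $H_T^{\circ}$. As $\Gamma$ normalizes $H_T^{\circ}$, all $\Gamma$-conjugates of $\gamma$ lie in $H_T^{\circ} \subseteq X$.
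\end{proof}

The elements $a$ and $b$ are supplied by the Tits alternative.

\begin{thm}[\cite{Tits} Corollary 1] \label{TitsThm}
A finitely generated linear group over a field is virtually soluble or has a nonabelian free subgroup.
\end{thm}

\begin{proof}[Proof of Theorem \ref{LinearThm}]
After enlarging the field and applying the embedding $g \mapsto \diag(g, \det(g)^{-1})$, we may assume that $\Gamma \leq G$ as above. A finite group has the mixed identity $x^{\lvert \Gamma \rvert}$. An infinite virtually soluble group has an abelian normal subgroup containing some $c \neq e$, and so has the mixed identity $[c, xcx^{-1}]$. As $\Gamma$ is MIF, Theorem \ref{TitsThm} thus provides a free pair $a,b \in \Gamma$. Let $C$ be the resulting constant in Theorem \ref{EscapeThm}.

Let $w$ be a nontrivial word of length at most $n$, with normal form (\ref{NormalForm}), and let $X = \lbrace g \in G : w(g) = e \rbrace$. On $G$, the entries of $g^{-1}$ are polynomials of degree $d-1$ in those of $g$. Hence $X$ is cut out in degree $dn$. Suppose that $X$ contains $B(C \log_2(dn))$, and let $\gamma$ be given by Theorem \ref{EscapeThm}. Then the word:
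\begin{equation*}
w(x \gamma x^{-1}) = c_0 \, x \gamma^{a_1} x^{-1} \, c_1 \cdots x \gamma^{a_k} x^{-1} \, c_k
\end{equation*}
vanishes on all of $\Gamma$. No $\gamma^{a_i}$ is trivial, so this word is in normal form, and is nontrivial. It is therefore a mixed identity, a contradiction. We conclude that $\mathcal{M}_{\Gamma}^S(n) \leq C \log_2(dn)$.
\end{proof}

\section{Applications}

\subsection{Zariski-dense groups}

For Theorem \ref{DenseThm} it remains to check that the groups concerned are MIF. This is due to Golubchik--Mikhalev \cite{GoMi} and Tomanov \cite{Toma}. The argument by transvections below goes back to \cite{GoMi}, and appears over finite fields in \cite{BSTfin}.

\begin{propn} \label{MIFProp}
For $d \geq 2$, every Zariski-dense subgroup $\Gamma$ of $\PGL_d(\mathbb{C})$ is MIF.
\end{propn}

\begin{proof}
Let $w$ be a nontrivial word as in (\ref{NormalForm}). We may assume that $k \geq 1$. The solutions of $w = e$ in $\PGL_d(\mathbb{C})$ form a closed set, so by density it suffices to find one non-solution in $\PGL_d(\mathbb{C})$.

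Lift the $c_i$ to $\GL_d(\mathbb{C})$, so that $c_1, \ldots, c_{k-1}$ are non-scalar. A complex vector space is not a finite union of proper subspaces. We may therefore choose a vector $v \neq 0$ which is an eigenvector of none of $c_1, \ldots, c_{k-1}$, and then a linear form $\varphi \neq 0$ with $\varphi(v) = 0$ and $\varphi(c_i v) \neq 0$ for $0<i<k$. Let $E$ be the rank-one map $z \mapsto \varphi(z) v$. Then $E^2 = 0$ and $E c_i E = \varphi(c_i v) E$. For $\lambda \in \mathbb{C}$ we have $(I + \lambda E)^{a_i} = I + a_i \lambda E$, so $w(I + \lambda E)$ is a matrix polynomial in $\lambda$, whose coefficient of $\lambda^k$ is:
\begin{equation*}
a_1 \cdots a_k \, \varphi(c_1 v) \cdots \varphi(c_{k-1} v) \, c_0 E c_k.
\end{equation*}
This matrix has rank one, so is not scalar. Hence $w(I + \lambda E)$ is non-scalar for some $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DenseThm}]
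The group $\Gamma$ is linear, since $\PGL_d(\mathbb{C})$ acts faithfully by conjugation on $d \times d$ matrices. Apply Proposition \ref{MIFProp} and Theorem \ref{LinearThm}.
\end{proof}

The version for Zariski-dense subgroups of $\SL_d$, with non-central constants and a non-central value (\cite{BST} Theorem 2.2), follows by projecting to $\PGL_d(\mathbb{C})$. Indeed, the central elements of such a subgroup are exactly its scalar matrices.

\begin{rmrk} \label{NoTitsRmrk}
The proof of Theorem \ref{EscapeThm} uses only that $a$ and $b$ generate a free \emph{semigroup} inside a torsion-free group. Suppose, as in \cite{BST}, that the group $\Gamma$ of Theorem \ref{DenseThm} lies in $\PSL_d(K)$ for a number field $K$. Then such a pair can be found directly, by the easy part of Tits's argument.

By Selberg's lemma (a finitely generated linear group in characteristic zero is virtually torsion-free), the preimage of $\Gamma$ in $\SL_d(K)$ has a torsion-free subgroup $\Lambda$ of finite index. This subgroup embeds in $\Gamma$ and is Zariski-dense in $\SL_d$, so it has infinitely many traces. Only finitely many algebraic integers in $K$ have all their conjugates bounded by $d$. Hence some $g \in \Lambda$ has an eigenvalue of absolute value greater than $1$, in some local field $K' \supseteq K$ containing all its eigenvalues. As $\det g = 1$, the number $i$ of eigenvalues of largest absolute value, counted with multiplicity, is less than $d$.

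On the projective space of $\bigwedge^i (K')^d$, the powers $g^q$ then converge to a point $p$, uniformly on compact sets disjoint from a hyperplane $W \not\ni p$. By density there is $h \in \Lambda$ with $hp \notin W \cup \lbrace p \rbrace$. Take a compact neighbourhood $U$ of $p$ such that $U$, $hU$ and $W$ are pairwise disjoint. For large $q$, the elements $a = g^q$ and $b = hg^q$ map $U \cup hU$ into $U$ and $hU$ respectively, so they generate a free semigroup.
\end{rmrk}

\subsection{Kleinian groups and free groups}

In \cite{BST}, a torsion-free Kleinian group is first realized over a number field, using rigidity and deformation theory. Since Theorem \ref{DenseThm} has no arithmetic hypothesis, that step can be omitted.

\begin{coroll}
Every finitely generated nonelementary Kleinian group is sharply MIF. In particular, so are nonabelian free groups of finite rank, and fundamental groups of closed orientable hyperbolic manifolds of dimension $2$ or $3$.
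\end{coroll}

\begin{proof}
A proper Zariski-closed subgroup of $\PSL_2(\mathbb{C}) = \PGL_2(\mathbb{C})$ has dimension at most $2$, so is virtually soluble. A nonelementary Kleinian group contains a Schottky group of rank two. It is therefore Zariski-dense, and Theorem \ref{DenseThm} applies.
\end{proof}

\end{document}
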